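# Cauchy data for discrete orthogonal nets

Claude

*Autonomous unpublished manuscript*

**Summary.** The sets of lattice points that carry well posed Cauchy data for discrete orthogonal nets in conformal spheres of every dimension are classified: they are the ample (lopsided) sets that contain exactly one elementary quadrilateral of each type. The least number of vertices that determine a generic net in $S^n$ is computed for all boxes if $n\le3$, and for all large boxes otherwise. Asymptotically, it is $n$ times smaller than the number used in the classical Cauchy problem. The permutability theorem for the Ribaucour transformation is extended to the classified sets.

## 1. Introduction

Orthogonal systems and their Ribaucour transformations belong to the classical differential geometry of Darboux and Bianchi. Their discrete counterparts are the circular nets, that is, maps $\mathbb Z^m\to S^n$ whose elementary quadrilaterals are inscribed in circles. Cieśliński, Doliwa and Santini [11] showed that such a net can be recovered from its coordinate surfaces through one point. Bobenko and Hertrich-Jeromin [5] solved this Cauchy problem in Möbius geometry, also for Ribaucour pairs, and related it to Bianchi permutability. Data of the same shape underlie the convergence theory of [6] (cf. [7]) and the permutability theorems of [13], [6], [8] and [12]. Surfaces obtained by flipping elementary cubes have also served as initial data [4].

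For two-dimensional integrable equations on quad-graphs, Adler and Veselov [1] (cf. [14]) found a criterion that decides whether a path carries well posed data. We know of no such criterion for circular nets. The purpose of this paper is to determine where Cauchy data may be given, and how few points suffice. We work on a box
$$\Gamma=\prod_{i=1}^m\{0,\dots,N_i\},\qquad k=\sum_iN_i,\qquad q=\sum_{i<j}N_iN_j,$$
with $m,n\ge2$ and $N_i\ge1$. A Ribaucour pair is a net on $\Gamma\times\{0,1\}$, so pairs are included. The open condition in [5] that corresponding edges do not separate is not imposed.

After collecting some facts about circular nets, we solve the Cauchy problem on every *tight* set. The elementary quadrilaterals of $\Gamma$ fall into $q$ types, and a set is tight if it has $1+k+q$ points and contains a quadrilateral of each type. The coordinate surfaces through a point are one example. For $\Gamma=\{0,1\}^k$ the tight sets are the maximum classes of Vapnik–Chervonenkis dimension 2, of which there are $k^{(1+o(1))k^2/2}$ by [2].

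Next we prove the converse: if $n\ge k$, no other subset of $\Gamma$ carries well posed data. The bound $n\ge k$ is sharp for every box. For $n<k$ we exhibit further well posed sets, but we do not classify them.

We then show that the least number of vertices determining a generic net in $S^n$ is
$$k+1+\lceil q/n\rceil .$$
This holds for every box if $n=2$, and for every box except the single cube if $n=3$. For arbitrary $n$ it holds as soon as two sides, or the dimension $m$, are at least $3n$. In the remaining cases we obtain it only up to an error less than $3n^2$. For instance, a generic triply orthogonal net in $S^3$ with sides $N\ge2$ is determined by $N^2+3N+1$ suitable vertices and by no fewer, whereas its coordinate surfaces have $3N^2+3N+1$. The last section treats the permutability of smooth orthogonal systems.

## 2. Möbius geometry and circular nets

Points of $S^n$ are null lines in Minkowski space $\mathbb R^{n+2}_1$. We use the same letter for a point and for a vector representing it. Three distinct points are linearly independent, and four points are concircular if and only if they span at most three dimensions.

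Suppose that a 2-dimensional subspace contains distinct points $w,w'$, and let $y$ be a vector in it that is not parallel to $w$. In the Clifford algebra, with $y^2=-\langle y,y\rangle$,
$$w'\parallel ywy=\langle y,y\rangle w-2\langle y,w\rangle y.\tag{1}$$
If the subspace is the intersection of two subspaces with known bases, Cramer's rule and (1) give a rational formula for $w'$. This formula is regular at the given configuration, and it remains valid for all configurations of the same dimensions at which it is defined.

A *layer* of $\Gamma$ is the set of edges between $t_i=j-1$ and $t_i=j$, and $i$ is its *direction*. There are $k$ layers. Two layers *cross* if their directions differ, so there are $q$ crossing pairs. The *type* of an elementary cell is the set of layers of its edges. For $X\subset\Gamma$, let $d(X)$ be the number of layers in which $X$ has an edge, and let $\sigma(X)$ be the number of 2-cells contained in $X$.

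We identify $t\in\Gamma$ with the set $I(t)$ of layers that separate it from $0$. This embeds $\Gamma$ in the cube $C=\{0,1\}^k$. The cells of $\Gamma$ are then the faces of $C$ contained in $\Gamma$.

**Definition (regular net).** *A map $F:X\to S^n$ is a regular net if every 2-cell in $X$ has four distinct concircular vertices and no 3-cell in $X$ is mapped into a circle. The space of regular nets is denoted by $\mathcal N(X)$.*

For a 2-cell $\varphi$ of a regular net, let $\Pi_\varphi$ be the span of its vertices and let $\sum_tc_\varphi(t)F(t)=0$ be their linear relation. All four coefficients are nonzero. By *completing a square* we mean adding to a set the fourth vertex of a 2-cell whose other vertices belong to it.

**Lemma (completion).** *By completing squares, a connected set $X$ generates the smallest sub-box containing it. For a regular net on $\Gamma$, both sets span the same space, of dimension at most $d(X)+1$.*

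To see this, add the points of $X$ one at a time, keeping the set connected. A new point either lies in the current sub-box or is joined to it through a new layer. In the second case the new facet is filled from that point, and the span grows by at most one dimension.

**Lemma (eighth vertex).** *Seven vertices of a 3-cell of a regular net determine the eighth rationally. Consequently, let $\Phi$ be a facet of a box. The net is determined by its values off $\Phi$ and on a connected subset of $\Phi$ that has all layers of $\Phi$.*

Indeed, two 2-cells through the eighth vertex have different spans, since otherwise the 3-cell would be concircular by the completion lemma. The spans therefore meet in the span of the common edge, and (1) applies. For the second assertion, complete squares in $\Phi$.

A regular net is *in general position* if every sub-box with $d\le n+1$ layers spans $d+1$ dimensions. A *rectangle* in $\Gamma$ is a set of points $\pi(i)+\pi'(j)$, with $0\le i\le r$ and $0\le j\le s$, where $\pi,\pi'$ are shortest lattice paths with no direction in common. We label these points by $(i,j)$. The *hook* of the rectangle consists of the $r+s-1$ cells along the sides $i=r$ and $j=s$.

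**Lemma (hook).** *Let $r,s\ge1$ and $r+s\le n+1$. On a rectangle, a net in general position is rationally determined by its values on $[0,r-1]\times[0,s-1]$ and at $(r,0)$, $(0,s)$, $(r,s)$.*

There is nothing to prove if $r=s=1$, so by symmetry let $s\ge2$. By completing squares, the span $W$ of $F([0,r]\times[1,s])$ is spanned by known points. It has dimension $r+s$. The span $\Pi$ of the cell $[r-1,r]\times[0,1]$ is known too. It is not contained in $W$, because the whole rectangle spans $r+s+1$ dimensions. Thus $\Pi\cap W$ is spanned by $F(r-1,1)$ and $F(r,1)$, and (1) yields $F(r,1)$. Induction on $r+s$ finishes the argument.

The case $r=1$ will be called a *ladder*: a Ribaucour transform of a path with at most $n$ edges is determined by its end points. For $n=2,3$ this is closely related to the interpolation of discrete curves by Ribaucour transformations in [9, Section 2].

To obtain a supply of nets we use the superposition formula of the vectorial Ribaucour transformation (cf. [15], [12]). Its parameters are points $P_0,P_a\in\mathbb R^n$, where $a$ runs through the layers, and a $k\times k$ matrix $\Omega$ with
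$$\Omega_{ab}+\Omega_{ba}=v_a\cdot v_b,\qquad v_a=P_a-P_0 .$$
Let $p_0,p_a$ be the Euclidean lifts to the light cone, so that $\langle p_a,p_b\rangle=-\frac12|P_a-P_b|^2$. For $x=(x_0,(x_a))\in\mathbb R^{k+1}$ put
$$Lx=x_0p_0+\sum_ax_a(p_a-p_0),\qquad h_a^0(x)=x_a,\qquad h_a^1(x)=\sum_b\Omega_{ab}x_b-\Omega_{aa}x_0 .$$
Expanding gives
$$\langle Lx,Lx\rangle=2\sum_ah_a^0(x)\,h_a^1(x).\tag{2}$$
The principal minors of $\Omega$ are generically nonzero, as a triangular choice shows. For $t\in C$ we may therefore define
$$F(t)=Lx(t),\qquad\text{where } x_0(t)=1\text{ and }h_a^{t_a}(x(t))=0\text{ for all }a.\tag{3}$$
By (2), $F(t)$ is a point of $S^n$. We have $F(0)=p_0$ and $F(e_a)=p_a$. The four vectors $x(t)$ of a 2-cell are annihilated by $k-2$ independent forms, so every 2-cell is concircular.

**Lemma (explicit nets).** *For generic parameters, (3) is a regular net in general position on $C$. The map from the parameters to $F|_\Gamma$ generically has rank at least*
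$$D=n(k+1)+q .$$

All conditions are Zariski open, so each may be tested separately. Consider a face of $C$ of type $Y$ whose lowest vertex is the set $J$. Choose $\Omega_{ab}=0$ for $a\in J$, $b\in Y$. Scale $v_a$ by $\varepsilon$ and $\Omega_{aa'}$ by $\varepsilon^2$ for $a,a'\in J$. On this face the components $x_a(t)$, $a\in J$, do not depend on $\varepsilon$, while $p_a-p_0$ and $\Omega_{ba}$ tend to zero. Hence, as $\varepsilon\to0$, the face converges to the parallel face at the origin, smoothly in the parameters belonging to $Y$.

The face at the origin contains the generic points $p_0$ and $p_b$, $b\in Y$, so it spans $\min(|Y|+1,n+2)$ dimensions. If $|Y|=2$, it is a Euclidean rectangle when the corresponding block of $\Omega$ is diagonal, so its vertices are generically distinct. This proves the first assertion.

For the second, order the layers so that they increase in each direction. Use $P_0$, the $P_a$, and the $\Omega_{ab}$ with $a<b$ as coordinates. Assign $P_0$ to the origin, $P_a$ to the point of an axis of $\Gamma$ whose last layer is $a$, and $\Omega_{ab}$ to the point of a coordinate plane whose last layers in its two directions are $a,b$. Since $F(t)$ involves only the layers in $I(t)$, the Jacobian of these points with respect to their parameters is block triangular. By the limit above, its diagonal blocks generically have rank $n$ for the $k+1$ points on the axes and rank $1$ for the other $q$ points.

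## 3. Tight sets and the Cauchy problem

For $K\subset C$ let $T(K)$ be the set of types of the faces contained in $K$, where a vertex has type $\emptyset$. We use the following known facts ([3]; see also [10, Sections 2 and 3]).

One always has $|T(K)|\le|K|$, and $K$ is called *ample*, or lopsided, if equality holds. If $K$ is ample, then so are its intersections with faces of $C$, the set of its edges in a layer $a$, and its projection along $a$. The types of this projection are the types of $K$ that do not contain $a$. Any two faces of the same type in an ample set $K$ are joined by a chain of parallel faces, in which consecutive members together form a face in $K$. In particular, $K$ is connected.

**Definition (tight set).** *A set $\Sigma\subset\Gamma$ is tight if it has $1+k+q$ points and contains a 2-cell of each of the $q$ types.*

Equivalently, $\Sigma$ is ample and $T(\Sigma)$ consists of the types of the cells of $\Gamma$ of dimension at most 2. In this form the definition also applies when some $N_i$ vanish, as happens in inductions. A tight set has no 3-cell, and hence exactly one 2-cell of each type.

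**Lemma (squares).** *Let $B\subsetneq K$ be nonempty ample sets with the same layers. Then some 2-cell of $K$ has exactly three vertices in $B$. If $K$ has no 3-cell, adding the fourth vertex to $B$ gives an ample set with exactly one more 2-cell.*

We use induction on $d(K)$. Choose an edge $xy$ of $K$ with $y\in B$ and $x\notin B$. Choose an edge $x'y'$ of $B$ in the same layer $a$, with $y'$ on the side of $y$. Let $Q$ be the smallest face containing $y$ and $y'$. Both $B\cap Q$ and $K\cap Q$ are connected, so both have all layers of $Q$. If they differ, induction applies.

Otherwise join $x'y'$ to $xy$ by a chain of parallel edges of $K$ inside the face spanned by $Q$ and $a$. Their end points in $Q$ lie in $B$. The first edge that is not contained in $B$ forms the required cell with its predecessor.

If $K$ has no 3-cell, its 2-cells have distinct types. Each new 2-cell thus enlarges $T(B)$, and the inequality $|T(\cdot)|\le|\cdot|$ gives the last assertion.

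Part (a) of the next lemma is the known peeling property of two-dimensional ample sets (cf. [16], [10]).

**Lemma (propagation).** *Let $\Sigma\subset\Gamma$ be tight.*

*(a) Its points can be ordered so that $k+1$ of them complete no 2-cell and each of the others completes exactly one.*

*(b) All of $\Gamma$ is obtained from $\Sigma$ by repeatedly adding the eighth vertex of a 3-cell.*

For (a), grow an ample set $B$ from a single point, and let $Q$ be the smallest face containing $B$. If $B\ne\Sigma\cap Q$, use the previous lemma. Otherwise add a neighbour of $B$ in $\Sigma$. This adds a new layer and no 2-cell, and the set remains ample. The second case occurs $k$ times.

For (b), use induction on $k$. Let $a$ be an outermost layer, separating a facet $\Phi$ from the smaller box $\Gamma'$. Let $Z\subset\Phi$ consist of the end points in $\Phi$ of the edges of $\Sigma$ in $a$. This set is ample and has all layers of $\Phi$. By the previous lemma, $\Sigma\cap\Phi$ arises from $Z$ by completing squares.

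At each such step, the neighbour in $\Gamma'$ of the new point is the eighth vertex of a 3-cell whose other vertices are available. We thus obtain the projection of $\Sigma$ to $\Gamma'$, which is tight in $\Gamma'$. By induction we obtain $\Gamma'$. Finally, $\Phi$ is filled from $Z$ by completing squares, and each step again adds an eighth vertex.

By (a), data on a tight set can be chosen point by point: $k+1$ points are free, and each other point is fixed by a real cross ratio. This identifies $\mathcal N(\Sigma)$ with a Zariski open subset of the irreducible $D$-dimensional variety $(S^n)^{k+1}\times\mathbb R^q$. By (b), restriction $\mathcal N(\Gamma)\to\mathcal N(\Sigma)$ is injective. The explicit nets contain a $D$-dimensional family, so by invariance of domain the image contains a nonempty open set.

Now fix $F\in\mathcal N(\Gamma)$. The construction (b) is given by a rational map $\Psi$ that is regular at $F|_\Sigma$. Wherever it is defined, $\Psi$ recovers regular nets from their restrictions. Hence $\Psi$ satisfies all circularity conditions of $\Gamma$ on an open set, and therefore identically. Since regularity is a Zariski open condition on circular nets, the image contains a Zariski neighbourhood of $F|_\Sigma$.

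Lastly, arbitrary data in $\mathcal N(\Sigma)$ are a limit of data in the image. By compactness of $S^n$, a subsequence of the extensions converges. We have proved the following.

**Theorem (Cauchy problem).** *Let $\Sigma\subset\Gamma$ be tight. Restriction maps $\mathcal N(\Gamma)$ bijectively onto a dense Zariski open subset of $\mathcal N(\Sigma)$. The inverse is smooth and rational, and is given by repeated construction of eighth vertices. Every element of $\mathcal N(\Sigma)$, generic or not, extends to a map on $\Gamma$ whose 2-cells have concircular, possibly coinciding, vertices.*

In particular, $\mathcal N(\Gamma)$ is a $D$-dimensional manifold and is irreducible, and the nets (3) with generic parameters cover a nonempty open part of it. From now on, *generic* means outside a proper algebraic subset. Generic nets are in general position.

Generic nets also restrict to generic nets on sub-boxes. To see this, take for $\Sigma$ the coordinate planes through a point of the sub-box, and list the points of the sub-box first. Restriction then becomes a coordinate projection.

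## 4. Classification of Cauchy sets

A variation of a net is a family $\delta F(t)\in F(t)^\perp/F(t)$. It preserves the circularity of a 2-cell $\varphi$ to first order if
$$\sum_tc_\varphi(t)\,\delta F(t)\in\Pi_\varphi.\tag{4}$$
These are $n-1$ scalar conditions. For the converse of the last theorem, an infinitesimal notion of well posedness is enough.

**Definition (Cauchy set).** *A subset $\Sigma\subset\Gamma$ is a Cauchy set for $S^n$ if, at some $F\in\mathcal N(\Gamma)$, the conditions (4) for $\varphi\subset\Sigma$ are independent and each of their solutions on $\Sigma$ is the restriction of exactly one tangent vector of $\mathcal N(\Gamma)$.*

Tight sets are Cauchy sets, by part (a) of the propagation lemma and the last theorem. In general, the definition amounts to two maximal rank conditions together with
$$n|\Sigma|-(n-1)\sigma(\Sigma)=n(k+1)+q.\tag{5}$$
If it holds at one net, it therefore holds at generic nets.

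Let now $n\ge k$ and let $\Sigma$ be a Cauchy set. We take $F$ of the form (3) with generic parameters, so that $F$ is defined on all of $C$. Then $L$ is injective, and we identify $\mathbb R^{k+1}$ with its image $V$, a proper nondegenerate subspace.

For a half $H=\{t_a=\epsilon\}$ of $C$, write $h_H=h_a^\epsilon$ and let $H'$ be the opposite half. Any $k+1$ of the $2k$ forms $h_H$ are independent. Indeed, since $n\ge k$, the matrix $\Omega$ ranges over a set with interior. The determinant in question is a minor of $(-\Omega_{aa}\mid\Omega_{ab})$ with rows $R$ and columns $\{0\}\cup S$, where $|R|=|S|+1$. For $a\in R\setminus S$ the variable $\Omega_{aa}$ occurs only once in it, and its cofactor is a generically nonzero minor of $\Omega$.

A function $\rho$ on $\Sigma$ will be called a *relation* if $\sum_t\rho(t)F(t)=0$.

**Lemma (relations).** *We have $|\Sigma|=1+k+q$ and $\sigma(\Sigma)=q$. For every face $Q$ of $C$, the $c_\varphi$ with $\varphi\subset\Sigma\cap Q$ form a basis of the relations supported in $Q$.*

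We begin with an observation. Let $\rho$ be a relation supported in a sub-box $X\subset\Gamma$, and let $\xi\perp F(X)$. The span of $F(X)$ has maximal dimension. Along any curve of nets through $F$, we can therefore continue $\xi$ so that it stays perpendicular to this span. Then $\langle\xi,\delta F(t)\rangle=-\langle\delta\xi,F(t)\rangle$ on $X$, whence
$$\sum_t\rho(t)\langle\xi,\delta F(t)\rangle=0.\tag{6}$$
As $\Sigma$ is a Cauchy set, (6) holds for every solution of (4) on $\Sigma$.

Choose a unit vector $\nu\perp V$. The $\nu$-components of the conditions (4) are independent, so the $c_\varphi$ are independent. If a function $l$ is annihilated by all $c_\varphi$, then $\delta F=l\nu$ solves (4). By (6) with $\xi=\nu$, the function $l$ is annihilated by every relation. Thus the $c_\varphi$ form a basis of all relations.

Moreover, $F(\Sigma)$ spans $V$. Otherwise some nonzero $\xi\in V$ would be perpendicular to it, and the infinitesimal Möbius transformation $\delta F=\langle\xi,F\rangle\nu$ would vanish on $\Sigma$ but not on $\Gamma$. Hence $|\Sigma|-\sigma(\Sigma)=k+1$, and (5) gives $\sigma(\Sigma)=q$.

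Now let $\rho$ be a relation supported in a half $H_0$. Apply (6) with $X=\Gamma\cap H_0$ and with the vector $\xi\in V$ dual to $h_{H_0}$. The functional in (6) must be a combination of the conditions (4), so
$$\rho(t)\xi=\sum_\varphi c_\varphi(t)y_\varphi+\lambda(t)F(t),\qquad y_\varphi\perp\Pi_\varphi,$$
for some function $\lambda$. Read this as an identity between linear forms on $V$. There we have
$$y_\varphi=\sum_{H\supset\varphi}b_\varphi^Hh_H,\qquad F(t)=\sum_{H\ni t}h_{H'}(F(t))\,h_H .$$
The first formula holds because these $k-2$ forms span the annihilator of $\Pi_\varphi$, and the second follows from (2). The forms $h_H$ with $H\ni t$ are independent. Comparing their coefficients gives
$$\delta_{H,H_0}\,\rho(t)=\sum_{\varphi\subset H}b_\varphi^Hc_\varphi(t)+\lambda(t)\,h_{H'}(F(t)).\tag{7}$$
This also holds for $t\notin H$, where every term vanishes.

By (7), each function $\lambda\,h_{H'}(F)$ is a relation. The forms $h_{H'}$ span $V^*$, so
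$$\lambda(t)F(t)=\sum_\varphi c_\varphi(t)z_\varphi\qquad\text{with } z_\varphi\in V.$$
Substituting in (7), we find $h_{H'}(z_\varphi)=0$ whenever $H\ne H_0$ and $\varphi\not\subset H$. Exactly $k+2$ halves do not contain $\varphi$. Thus $z_\varphi$ is annihilated by at least $k+1$ of the forms, and vanishes.

Hence $\lambda=0$, and (7) expresses $\rho$ through cells in $H_0$. Since the expansion of $\rho$ is unique, the same follows for any intersection of halves. This proves the lemma.

In particular, let $K$ be a connected component of some $\Sigma\cap Q$. The relations supported in $K$ have the $c_\varphi$ with $\varphi\subset K$ as a basis, and $F(K)$ spans $d(K)+1$ dimensions. Therefore
$$|K|-\sigma(K)=d(K)+1.\tag{8}$$

The rest of the argument is combinatorial. Call two edges of a layer adjacent if they are opposite in a 2-cell of the set considered, and call the resulting components *strips*. Let $\sigma_a$ count the 2-cells whose type contains the layer $a$.

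**Lemma (types).** *Let $K\subset C$ be connected, and suppose that (8) holds for every component of every intersection of $K$ with a face. Then these intersections are connected or empty, each layer of $K$ has a single strip, and no two 2-cells of $K$ have the same type.*

We use induction on $d=d(K)$, the cases $d\le1$ being trivial. We may replace $C$ by the smallest face containing $K$. The assertions then hold for the components of all halves of $K$.

Suppose that a layer $a$ has several strips, and let $Z$ be any of them. Since $K$ is connected, some component $M$ of one of the two halves of $a$ meets both $Z$ and another strip $Z'$. Let $t,t'\in M$ be end points of edges of $Z$ and $Z'$.

If $t_b=t'_b$ for some $b\ne a$, then $t$ and $t'$ are connected in the corresponding half of $M$. The two edges then lie in one component of a half of $K$, hence in one strip, which is false. So $t$ and $t'$ differ in every coordinate other than $a$. It follows that $d(M)=d-1$ and, as $t$ was arbitrary, that $Z$ is a single edge.

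Since $Z$ was arbitrary, $\sigma_a=0$. Now (8) gives $d+1=\sum(d(M')+1)$, summed over the components $M'$ of the two halves. As $M$ contributes $d$, the other half is a single point. A point cannot meet two edges of the layer $a$, so we have a contradiction.

Thus every layer has one strip, and all halves of $K$ are connected. By induction, so are all nonempty intersections with faces. Applying (8) to $K$ and its two halves gives $d+1\le2d-\sigma_a$, that is, $\sigma_a\le d-1$.

Two 2-cells of the same type $\{a,b\}$ cannot lie in a common half, so they would be separated by each of the other $d-2$ layers. The strip of $a$ joins them and would have to cross all these layers. This gives $\sigma_a\ge d$, a contradiction, and the lemma is proved.

It remains to see that $\Sigma$ is connected. Let $q_a>0$ be the number of layers crossing $a$. The two sub-boxes into which $a$ divides $\Gamma$ have together $k-1+q_a$ layers. By the lemma on relations, $|X|-\sigma(X)$ is the dimension of the span of $F(X)$ for each half $X$ of $\Sigma$. Adding over the two halves,
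$$k+1+\sigma_a\le k+1+q_a .$$
But $\sum_a\sigma_a=2q=\sum_aq_a$, so $\sigma_a=q_a>0$ and every layer occurs in $\Sigma$. Summing (8) over the components of $\Sigma$ now shows that there is only one. Its $q$ cells have distinct types, so $\Sigma$ is tight. This proves the first part of the following theorem.

**Theorem (classification).** *If $n\ge k$, the Cauchy sets for $S^n$ are exactly the tight sets. Thus a subset of $\Gamma$ is a Cauchy set in every dimension if and only if it is tight. For $2\le n<k$ there is always a Cauchy set that is not tight.*

For the last assertion, let $\pi_m$ be the $m$-th axis. For $i=m-1,\dots,1$ let $R_i$ be the rectangle $\pi_{i+1}+[0,N_i]e_i$, and let $\pi_i$ be $\pi_{i+1}$ followed by $N_i$ steps in direction $i$. Counting points and types shows that $\bigcup R_i$ is tight.

The sides of $R_1$ add up to $k\ge n+1$. At its far corner, choose a sub-rectangle with $r+s=n+1$. Delete the $n-1$ points $(r,j)$ and $(i,s)$ with $0<j<s$ and $0<i<r$. This destroys exactly the $n$ cells of the hook, so (5) and the independence of (4) persist. By the hook lemma, restriction still has a rational left inverse. The smaller set is therefore a Cauchy set.

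## 5. Minimal data

Let $\mu(\Gamma)$ be the least size of a set $\Sigma$ such that restriction to $\Sigma$ is injective on a dense open subset of $\mathcal N(\Gamma)$. By invariance of domain $n|\Sigma|\ge D$, so
$$\mu\ge\mu_0:=k+1+\lceil q/n\rceil .$$
Call a box *exact* if a generic net is a rational function of $\mu_0$ of its vertices. We admit sides of length zero. A path is trivially exact.

There are two simple ways to enlarge a box. Let a facet have $d$ layers, and let $\pi$ be a shortest path between opposite corners of it. By the lemma on the eighth vertex, it suffices to find the net on the translates of $\pi$ in the new facets.

- *Adding one layer* costs at most $1+\lceil d/n\rceil$ points. Cut $\pi$ into pieces of length at most $n$ and use ladders.
- *Adding $n$ layers in one direction* costs at most $n+d$ points. Prescribe the $n$ new points over the start of $\pi$ and the other $d$ points of the last translate of $\pi$. Then use one ladder of length $n$ for each edge of $\pi$.

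The second operation raises $\mu_0$ by exactly $n+d$. It therefore preserves exactness and does not increase $\mu-\mu_0$. The first operation loses a fraction of a point in each layer. This loss can be avoided by letting a hook turn the corner from one layer to the next.

**Lemma (spiral).** *Let $\Gamma_0$ be an exact box with $n\mid q(\Gamma_0)$. Suppose that it has two sides of length at least $2n$, or $n+1$ sides of positive length. Let $\Gamma$ arise from $\Gamma_0$ by lengthening sides one unit at a time, never the same side twice in succession. Then $\Gamma$ is exact.*

Let $a_1,\dots,a_l$ be the new layers. In the facet created by $a_j$ we choose a shortest path $\pi_j$ between opposite corners. We attach $a_{j+1}$ on the side of the box that contains the end of $\pi_j$. The path $\pi_{j+1}$ starts at the new neighbour of this end point and first crosses $a_j$.

Each $\pi_j$ bounds a row of 2-cells in the layer $a_j$, and each row has at least $n$ cells. The rows contain $q(\Gamma)-q(\Gamma_0)$ cells in total. List these cells in order and cut the list into groups of $n$, the last one possibly shorter. A group meets at most two rows.

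Suppose that a group consists of the last $g\ge1$ cells of row $j$ and the first $g'\ge1$ cells of row $j+1$. We require that the following two paths have no direction in common:

- the last $g$ edges of $\pi_j$, followed by the edge in $a_{j+1}$;
- the first $g'$ edges of $\pi_{j+1}$.

This can be arranged under either hypothesis.

If $\Gamma_0$ has $n+1$ positive sides, choose the paths successively. After $a_j$, let $\pi_{j+1}$ take $g'-1$ steps in distinct directions that avoid those of $a_j$, of $a_{j+1}$, and of the last $g$ edges of $\pi_j$. This is possible because $(g'-1)+(g+2)\le n+1$.

If instead the sides $1$ and $2$ have length at least $2n$, write $\{1,2\}=\{i,i'\}$ so that $a_j$ does not have direction $i$ and $a_{j+1}$ does not have direction $i'$. Let $\pi_j$ end with $g$ steps in direction $i$, and let $\pi_{j+1}$ continue after $a_j$ with $g'-1$ steps in direction $i'$. The two sides are long enough to satisfy the prescriptions at both ends of each path.

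Now treat the groups in order, filling each facet as soon as its row is complete. A group inside one row is a ladder and needs its end point. If it opens the row, it also needs its starting point.

A group that meets two rows is the hook of the rectangle spanned by the two paths above, with $r=g'$ and $s=g+1$. The part $[0,r-1]\times[0,s-1]$ lies in the box preceding $a_j$, and the point $(r,0)$ is known from the preceding group. So only $(0,s)$ and $(r,s)$ are needed.

Altogether we use one point for each group and one for each layer. The total is $l+\lceil(q(\Gamma)-q(\Gamma_0))/n\rceil=\mu_0(\Gamma)-\mu_0(\Gamma_0)$, as required.

For boxes with many short sides we need a place to start.

**Lemma (cubes).** *The cube $\{0,1\}^{2n}$ is exact in $S^n$, and $\{0,1\}^4$ is exact in $S^3$.*

For the first assertion, index the layers by $\mathbb Z_{2n-1}\cup\{\infty\}$. For $c\in\mathbb Z_{2n-1}$ put
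$$I_c=\{c,c+1,\dots,c+n-1,\infty\},$$
and write $c\to a$ if $a\in I_c\setminus\{c\}$. Each pair of layers carries exactly one arrow. Take as data the origin, its $2n$ neighbours, and the vertices $I_c$. These are $4n=\mu_0$ points.

For a generic net (3), the data give $P_0$ and the $P_a$. They also give $x(I_c)$, because $p_0$ and the $p_a$, $a\in I_c$, form a basis of $\mathbb R^{n+2}_1$. The equations
$$h_a^1(x(I_c))=0,\qquad c\to a,$$
then form a square linear system for the unknowns $\Omega_{ac}$, $c\to a$.

Its determinant is a rational function of the parameters. To see that it is not identically zero, choose $\Omega_{ac}=\Omega_{aa}$ whenever $c\to a$. On $I_c$ the arrows follow the order in which we listed the elements. If the lengths $|v_a|$ decrease rapidly in that order, the matrix $\Omega_{ab}/(|v_a||v_b|)$, with $a,b\in I_c$, is bounded and nearly triangular, with diagonal $\frac12$. Hence, for generic points $P_a$, all $x(I_c)$ are defined. They equal $x(e_c)$, which solves their equations, and so the matrix of the system is the identity.

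Thus $F$ is a rational function of the data on an open set of nets, and hence generically.

For the second assertion, take the origin and the six vertices $e_a+e_b$, which are $7=\mu_0$ points. Each of the four 3-cells at the origin contains four of them. These generically span its 2-sphere, as the Euclidean cube shows. The three spheres that contain the edge from $0$ to $e_a$ meet exactly in $F(0)$ and $F(e_a)$. By (1) we obtain the coordinate planes, and hence the net.

**Theorem (minimal data).** *For every box and every $n\ge2$ we have $\mu_0\le\mu<\mu_0+3n^2$. The box is exact, so that*
$$\mu=k+1+\lceil q/n\rceil,$$
*in each of the following cases:*

1. *all sides but at most one are divisible by $n$;*
2. *two sides have length at least $3n$;*
3. *$m\ge3n$;*
4. *$n=2$;*
5. *$n=3$ and $\Gamma\ne\{0,1\}^3$.*

*For the single cube in $S^3$ one has $\mu=6=\mu_0+1$.*

Case 1 follows by adding blocks of $n$ layers to a path. For the other cases, note that the unit steps in the spiral lemma can be ordered as required if no side is lengthened by more than one plus the total of the other increments.

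In case 2, let $N_1,N_2\ge3n$. For $i\ne2$, shorten side $i$ by its remainder modulo $n$, and shorten side $2$ by the largest of these remainders. The resulting box falls under case 1, satisfies $n\mid q$, and has two sides of length at least $2n$. The spiral lemma applies.

In case 3 we may assume $1\le N_i\le n$. Apply the spiral lemma to $\{0,1\}^{2n}$. Every increment is at most $n$, and at least $n$ of them are positive.

For the general bound we may assume $1\le N_i\le n$ and $m<3n$. Adding the layers singly to a point gives $\mu\le\mu_0+k<\mu_0+3n^2$.

In case 4, reduction modulo 2 leaves a unit cube. In dimension at most 3, adding layers singly attains $\mu_0$. In dimension at least 4, use $\{0,1\}^4$ and the spiral lemma.

In case 5, reduce the sides modulo 3 and drop the zeros. If this would give the sides $(1,1,1)$, stop one step earlier, at $(4,1,1)$ or $(1,1,1,3)$. Apart from paths, the following boxes remain.

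- *At least four sides, each of length 1 or 2.* Apply the spiral lemma to the unit cube in the four longest directions.
- *Sides $(1,1,1,3)$.* Add two single layers to $\{0,1\}^4$. This uses $11=\mu_0$ points.
- *Sides $(1,1)$, $(2,1)$, $(2,2)$, $(2,1,1)$ or $(2,1,2)$.* Add single layers in the order listed. This uses $4,5,7,7,9$ points respectively, which is $\mu_0$ each time.
- *Sides $(4,1,1)$.* Take the five points of the long axis together with $010$, $310$, $001$, $211$, $411$. Use the ladders over the paths $000,100,200,300$ and $000,100,200,210$. Then use the hook through $400,410,411,311,211$. The 16 points now known form a tight set.
- *Sides $(2,2,2)$.* Take the central column $110,111,112$, the points $212,120,012,100$, and the points $202,220,022,000$. Each point of the second group extends the column to a path of length 3. Translate these paths by $-e_2$, $e_1$, $e_2$, $-e_1$ respectively. The translates have known end points, so ladders determine them. The 19 points now known form a tight set.

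Finally, six points determine the single cube, by adding layers singly. Any five of its vertices lie on a 2-sphere, so they cannot fill an open subset of $(S^3)^5$. Since $D=15$, five points do not suffice. This completes the proof.

If a box is exact and $n\mid q$, then $n\mu_0=D$, and restriction is a birational map to $(S^n)^{\mu_0}$. In this case the minimal data are free of constraints: generic points at the chosen vertices are interpolated by a regular net.

## 6. Permutability theorem

Finally, we carry the Cauchy problem on tight sets over to smooth orthogonal systems. We describe these by adapted frames, which allows them to have singular points.

An *orthogonal system* is a smooth map $f:U\subset\mathbb R^r\to S^n$ together with orthonormal sections $X_1,\dots,X_r$ of $f^\perp/f$ such that
$$\partial_jf\in\operatorname{span}\{f,X_j\},\qquad\partial_iX_j\in\operatorname{span}\{f,X_i\}\quad(i\ne j).\tag{9}$$
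Where $f$ is immersed, this says that the coordinates are orthogonal and conjugate. Two pointwise distinct systems form a *Ribaucour pair* if their frames correspond, up to signs, under
$$f^\perp/f\cong\{f,\hat f\}^\perp\cong\hat f^\perp/\hat f.\tag{10}$$
For the 2-cells through a vertex of $\{0,1\}^k$, the next statement is the known theorem on Bianchi cubes (cf. [5], [6], [12]).

**Theorem (permutability).** *Let $\Sigma\subset\Gamma$ be tight, and let $f_t:U\to S^n$, $t\in\Sigma$, be orthogonal systems that form a Ribaucour pair along each edge of $\Sigma$. Suppose that, at every point of $U$, their values lie in the dense open subset of $\mathcal N(\Sigma)$ that extends to $\mathcal N(\Gamma)$. Suppose also that, on a dense subset of $U$, no $X_j$ is tangent to the circle of a 2-cell of $\Sigma$. Then the unique pointwise regular extension consists of orthogonal systems $f_t$, $t\in\Gamma$, and every edge of $\Gamma$ is a Ribaucour pair.*

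The extension is smooth by Section 3. The identifications (10) have trivial holonomy around each 2-cell $\varphi$: they fix $\Pi_\varphi^\perp$, and each of the four steps reverses the orientation of the circle. After a choice of signs, the given frames therefore extend to frames $X_j(t)$ on $\Gamma$ that correspond along all edges.

Fix $j$ and a point of the dense subset. For $t\in\Sigma$ write $\partial_jf_t=l(t)X_j(t)$ modulo $f_t$. On a 2-cell the four vectors $X_j(t)$ agree modulo $\Pi_\varphi$. Hence (4), applied to $lX_j$, reads
$$\Big(\sum_tc_\varphi(t)\,l(t)\Big)X_j\in\Pi_\varphi .$$
As $X_j$ is not tangent to the circle, $l$ is annihilated by all $c_\varphi$ with $\varphi\subset\Sigma$. By part (a) of the propagation lemma, such functions form a space of dimension $k+1$.

The corresponding space of functions on $\Gamma$ has dimension at least $k+1$. For the nets (3), the components of $x(t)$ provide $k+1$ independent solutions. Being an algebraic condition, the inequality then holds on all of $\mathcal N(\Gamma)$. By the completion lemma, restriction of solutions to $\Sigma$ is injective, and hence bijective. So $l$ extends to $\Gamma$, and $lX_j$ solves (4) there.

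Now $\partial_jf-lX_j$ solves (4) on $\Gamma$ and vanishes on $\Sigma$. Suppose that a solution vanishes at seven vertices of a 3-cell. Its value at the eighth vertex $t$ lies in the spans of two adjacent 2-cells, hence in the span of their common edge. It is also perpendicular to $f_t$, so it vanishes modulo $f_t$. By part (b) of the propagation lemma, the difference vanishes on $\Gamma$. By continuity, the first condition in (9) holds for all $t\in\Gamma$ on all of $U$.

The second condition propagates along edges. Let $f$ satisfy (9), let $\hat f$ be a neighbour, and represent the $X_j$ in $\{f,\hat f\}^\perp$. For $i\ne j$ we have $\partial_iX_j=\beta X_i+\gamma f$, and
$$\gamma\langle f,\hat f\rangle=\langle\partial_iX_j,\hat f\rangle=-\langle X_j,\partial_i\hat f\rangle=0 .$$
Thus $\gamma=0$, and $\hat f$ satisfies (9) with the same frame. This proves the theorem.
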